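\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of pointwise convergence to the initial data]{A short proof of pointwise convergence to the initial data of heat equations in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhimani, Biswas and Dalai determined, for a general class of heat kernels on doubling metric measure spaces, the weights $v$ such that the heat flow of every $f\in L^p_v$ tends to $f$ almost everywhere. These are also the weights for which the local maximal operator of the semigroup is bounded from $L^p_v$ to some $L^p_u$ (weak $L^1_u$ if $p=1$). Their proof rests on the vector-valued Fefferman--Stein inequality and on Rubio de Francia's factorization theorem. We prove the whole theorem, for $1\le p<\infty$, without either tool. The convergence and the maximal bounds follow from one scalar weak type $(1,1)$ estimate, and the weight $u$ is given by a formula.
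\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cX,d,\mu)$ be a doubling metric measure space, in the sense recalled in Section~\ref{pre}. By a \textit{\textbf{heat kernel}} we mean a family of measurable functions $\varphi_t:\cX\times\cX\to[0,\infty)$, $t>0$, such that each $\varphi_t(x,\cdot)$ has integral one,
\begin{equation}\label{CK}
\varphi_{s+t}(x,y)=\int_\cX\varphi_s(x,z)\varphi_t(z,y)\,d\mu(z)\qquad(x,y\in\cX,\ s,t>0),
\end{equation}
and the operators
\[
S_tf(x)=\int_\cX\varphi_t(x,y)f(y)\,d\mu(y)
\]
tend strongly to the identity on $L^2(\cX)$ as $t\to0$. The function $S_tf$ is the semigroup solution of the corresponding heat equation with initial data $f$. We are concerned with the weighted Lebesgue spaces on which
\begin{equation}\label{conv}
\lim_{t\to0}S_tf(x)=f(x)\quad\text{for $\mu$-almost every }x.
\end{equation}

A \textit{\textbf{weight}} is a measurable function $v:\cX\to(0,\infty)$ such that $v\,d\mu$ is a Radon measure, and $L^p_v$ stands for $L^p(\cX,v\,d\mu)$. We say that $S_tf(x)$ is \emph{finite} if $S_t|f|(x)<\infty$, and otherwise we set $|S_tf(x)|=\infty$. The local maximal operators in time and in space are
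\[
H_R^*f(x)=\sup_{0<t<R}|S_tf(x)|,\qquad
\cM_rf(x)=\sup_{0<s<r}\frac1{\mu(B(x,s))}\int_{B(x,s)}|f|\,d\mu .
\]
Fix $T\in(0,\infty]$. The kernel may be given only for $t<T$, in which case all times are understood to lie in $(0,T)$. The weight class and the hypotheses below are those of \cite{BBD}.

\begin{definition}[Weight class $D_p$]
Let $1\le p<\infty$, with conjugate exponent $p'$. A weight $v$ is in $D_p$ if $v^{-1/p}\varphi_{t_0}(x_0,\cdot)\in L^{p'}(\cX)$ for some $t_0\in(0,T)$ and some $x_0\in\cX$.
\end{definition}

\begin{assumption}\label{A}
The kernel has the following three properties.
\begin{itemize}
\item[(i)] If $g\in C_c(\cX)$, then $S_tg\to g$ pointwise as $t\to0$.
\item[(ii)] There is $\eta\in(0,1]$ such that, whenever $t\in(0,T)$ and $x_1,x_2\in\cX$,
\begin{equation}\label{harnack}
\varphi_{\eta t}(x_1,\cdot)\le C(t,x_1,x_2)\,\varphi_t(x_2,\cdot).
\end{equation}
In addition, $\varphi_t(x_1,\cdot)$ has a positive lower bound on each ball of radius $t$.
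\item[(iii)] There is $\gamma\ge1$ with the following property. To each $R\in(0,T/\gamma)$ correspond a radius $\Gamma(R)>0$ and functions $\xi_1(\cdot,R),\xi_2(\cdot,R)\geq 1$, bounded on bounded sets, such that every measurable $f\ge0$ satisfies
\[
H_R^*f(x)\le\xi_1(x,R)\,\cM_{\Gamma(R)}f(x)+\xi_2(x,R)\,S_{\gamma R}f(x)\qquad(x\in\cX).
\]
\end{itemize}
\end{assumption}

The purpose of this note is to give a simpler proof of the main result of \cite{BBD}.

\begin{theorem}[{Bhimani, Biswas and Dalai \cite[Theorem 1.3]{BBD}}]\label{main}
Suppose that the heat kernel satisfies Assumption~\ref{A}. For a weight $v$ and $1\le p<\infty$, the four conditions below are equivalent.
\begin{enumerate}
\item For some $R>0$ and some weight $u$, the operator $H_R^*$ is bounded from $L^p_v$ to $L^p_u$ if $p>1$, and from $L^1_v$ to weak $L^1_u$ if $p=1$.
\item There is $R>0$ such that, for every $f\in L^p_v$, the integral $S_Rf(x)$ is finite at all $x$ and \eqref{conv} holds.
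\item There is $R>0$ such that, for every $f\in L^p_v$, the integral $S_Rf(x)$ is finite at some $x$.
\item $v\in D_p$.
\end{enumerate}
\end{theorem}

The point $x$ in (3) may depend on $f$. The proof also shows that ``is bounded'' in (1) can be replaced by ``maps into''.

\subsection{Earlier work and the present contribution}
For the Laplacian on $\Rn$ the theorem is due to Hartzstein, Torrea and Viviani \cite{HTV}. Later versions include those for
\begin{itemize}
\item[-] the Hermite and Ornstein--Uhlenbeck operators, by Abu-Falahah, Stinga and Torrea \cite{AST} and by Garrig\'os, Hartzstein, Signes, Torrea and Viviani \cite{GHSTV};
\item[-] symmetric spaces of noncompact type, by Bruno and Papageorgiou \cite{BP};
\item[-] the Heisenberg group, by Cardoso \cite{Car}.
\end{itemize}

The hard implication is (4)$\Rightarrow$(1) for $p>1$. The proof in \cite{BBD}, the only one we know in this generality, follows the scheme of \cite{HTV}, as do \cite{BP,Car}. It starts from the vector-valued Fefferman--Stein inequality on spaces of homogeneous type \cite{FS,GLY}. Kolmogorov's inequality turns this into a vector-valued $L^s$ bound, $s<1$, on each annulus. Rubio de Francia's factorization theorem \cite[Chapter VI]{GR} then supplies, nonconstructively, one weight for $\cM_r$ per annulus. These weights are summed, a second weight is found for the term $S_{\gamma R}f$, and the two are combined.

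Here the vector-valued inequality, Kolmogorov's inequality and the factorization theorem are all dispensed with. Their place is taken by one truncation of $f$ and an application of Tonelli's theorem. No lemma of \cite{BBD} is used in the proof.

\subsection{Method of proof and its sources}
Put $w=\varphi_{t_0}(x_0,\cdot)$. There are two steps.
\begin{itemize}
\item We dominate $H_R^*f$ by $K\cdot Nf$, where $K$ is a step function and $N$ is a monotone sublinear operator from $L^1_w$ to weak $L^1(\mu)$. Neither $K$ nor $N$ involves $v$ or $p$. This already gives \eqref{conv} and the case $p=1$.
\item For $p>1$, the $D_p$ condition says exactly that $h=(w/v)^{1/(p-1)}$ lies in $L^1_w$. Cutting $f$ at the variable height $\lambda h$ gives the strong bound with
\begin{equation}\label{u}
u=K^{-p}(1+Nh)^{-p}.
\end{equation}
\end{itemize}

Several ideas are borrowed. The truncation is Wiener's proof of the $L^p$ maximal theorem (see \cite[Chapter I, \S1]{St}), that is, Marcinkiewicz interpolation between weak $L^1$ and $L^\infty$, applied here to $g\mapsto N(gh)/(1+Nh)$. Conjugating a maximal operator by a weight before interpolating appears in Sawyer \cite{Saw}. For the Hardy--Littlewood operator on $\Rn$, constructive solutions of the two weight existence problem go back to Carleson and Jones \cite{CJ}, Gatto and Guti\'errez \cite{GG} and Young \cite{Y}, and the use of a negative power of a maximal function as the weight comes from that line of work. Kerman and Sawyer \cite{KS} build weights for positive linear operators from a single test function. Finally, proving \eqref{conv} on a weighted $L^1$ space and then reading off $D_p$ by duality is the approach of \cite{GHSTV,Car}. What we add is the majorant $N$ and the observation that its weak type estimate alone yields the maximal bounds for every $p$ and every $v$.

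Section~\ref{pre} collects the standard facts we need and proves the truncation lemma. Section~\ref{proof} contains the proof of Theorem~\ref{main}. Section~\ref{ex}, on which that proof does not depend, writes out the weight in two classical cases.

\section{Preliminaries}\label{pre}

\subsection{Notation and standard facts}
As in \cite{BBD}, the metric space $(\cX,d)$ is locally compact and separable, $\mu$ is a Radon measure, and the open balls satisfy
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad(x\in\cX,\ r>0).
\]
We use four textbook facts.

\begin{itemize}
\item[(F1)] \emph{For $r,\lambda>0$ we have $\mu\{\cM_rg>\lambda\}\le C_\mu^3\lambda^{-1}\norm{g}_{L^1(\cX)}$.}

Indeed, the set is covered by balls $B$ of radius less than $r$ with $\lambda\mu(B)<\int_B|g|\,d\mu$. By the basic covering lemma \cite[Theorem 1.2]{H}, it is covered by the fivefold dilates of a countable disjoint subfamily, and $\mu(5B)\le C_\mu^3\mu(B)$.

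\item[(F2)] \emph{For each $t>0$, any ball $B(z,\rho)$ is covered by finitely many balls of radius $t$.}

Indeed, the balls of radius $t/2$ about a $t$-separated subset of $B(z,\rho)$ are disjoint and lie in $B(z,\rho+t)$. By doubling, each carries at least a fixed fraction of the measure of that ball. So a maximal $t$-separated subset is finite, and its points serve as centres.

\item[(F3)] \emph{If $w\ge0$ is $\mu$-integrable, then $C_c(\cX)$ is dense in $L^1_w$} \cite[Theorem 7.8 and Proposition 7.9]{F}.

\item[(F4)] (Converse of H\"older's inequality.) \emph{If $1\le p<\infty$, $G$ is measurable, and $gG\in L^1(\cX)$ for all $g\in L^p(\cX)$, then $G\in L^{p'}(\cX)$} \cite[Chapter 1, Lemma 2.6]{BS}.
\end{itemize}

\subsection{A two weight inequality for monotone operators}
Let $w$ be a weight. We consider maps $N$ that assign to each measurable function $f$ a measurable function $Nf:\cX\to[0,\infty]$ and satisfy, for a constant $A$ and all $\lambda>0$,
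\begin{gather}
|f|\le\lambda|f_1|+|f_2|\quad\Longrightarrow\quad Nf\le\lambda Nf_1+Nf_2,\label{mono}\\
\mu\{Nf>\lambda\}\le\frac A\lambda\,\norm{f}_{L^1_w}.\label{weak}
\end{gather}
Note that \eqref{weak} makes $Nf$ finite almost everywhere when $f\in L^1_w$.

\begin{lemma}\label{trunc}
Let $N$ satisfy \eqref{mono} and \eqref{weak}. Given a weight $v$ and $1<p<\infty$, put $h=(w/v)^{1/(p-1)}$. If $Nh<\infty$ almost everywhere, then
\[
\int_\cX\Big(\frac{Nf}{1+Nh}\Big)^p\,d\mu\le Ap'\int_\cX|f|^p\,v\,d\mu\qquad(f\in L^p_v).
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let $f_\lambda=f\chi_{\{|f|>\lambda h\}}$. Since $|f|\le\lambda h+|f_\lambda|$, we have $Nf\le\lambda Nh+Nf_\lambda$. Hence
\[
\mu\{Nf>\lambda(1+Nh)\}\le\mu\{Nf_\lambda>\lambda\}\le\frac A\lambda\int_{\{|f|>\lambda h\}}|f|\,w\,d\mu .
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. By Tonelli's theorem,
\[
\int_\cX\Big(\frac{Nf}{1+Nh}\Big)^pd\mu
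\le Ap\int_\cX|f|\,w\int_0^{|f|/h}\lambda^{p-2}\,d\lambda\,d\mu
=Ap'\int_\cX|f|^p\,wh^{1-p}\,d\mu ,
\]
and $wh^{1-p}=v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first construct the majorant. Since it is measurable, no regularity of $\varphi_t$ in $t$ is needed: should $H_R^*f$ fail to be measurable, its bounds hold with outer measures and upper integrals.

\begin{lemma}\label{major}
Let Assumption~\ref{A} hold. Fix $x_0\in\cX$, $t_0\in(0,T)$ and $0<R<t_0/\gamma$. Put $w=\varphi_{t_0}(x_0,\cdot)$, $\tilde w=\varphi_{t_0-\gamma R}(x_0,\cdot)$, $r=\Gamma(R)$ and
\[
Nf=\cM_r(fw)+\tilde w\,S_{\gamma R}|f| .
\]
Then $N$ satisfies \eqref{mono} and \eqref{weak} with $A=2(C_\mu^3+1)$. Moreover, there is a measurable function $K:\cX\to\{1,2,\dots\}$ such that
\begin{equation}\label{dom}
H_R^*f\le K\cdot Nf\quad\text{for every measurable }f.
\end{equation}
\end{lemma}

\begin{proof}
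Property \eqref{mono} is clear. Tonelli's theorem and \eqref{CK} give
\[
\int_\cX\tilde w\,S_{\gamma R}|f|\,d\mu=S_{t_0}|f|(x_0)=\norm f_{L^1_w}.
\]
So \eqref{weak} follows on applying (F1) to the first term of $Nf$ and Chebyshev's inequality to the second, both at level $\lambda/2$.

By (F2) and the lower bound in Assumption~\ref{A}(ii), the functions $1/w$ and $1/\tilde w$ are bounded on balls. For $n\ge1$ choose an integer $m_n$ that bounds $1/w$, $1/\tilde w$, $\xi_1(\cdot,R)$ and $\xi_2(\cdot,R)$ on $B(x_0,n+r)$. Set $K(x)=m_n^2$ when $n-1\le d(x,x_0)<n$. For such $x$ we have $B(x,r)\subset B(x_0,n+r)$, and therefore
\[
\cM_rf(x)\le m_n\,\cM_r(fw)(x),\qquad 1\le m_n\tilde w(x).
\]
Inserting these two bounds in Assumption~\ref{A}(iii), applied to $|f|$, gives \eqref{dom}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We show that (4) implies (1) and (2), that each of these implies (3), and that (3) implies (4).

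Assume (4). Choose $t_0,x_0$ so that $w=\varphi_{t_0}(x_0,\cdot)$ satisfies $c:=\norm{v^{-1/p}w}_{L^{p'}(\cX)}<\infty$. By H\"older's inequality,
\begin{equation}\label{embed}
\norm f_{L^1_w}\le c\,\norm f_{L^p_v}.
\end{equation}
Let $R$, $N$, $K$ and $A$ be as in Lemma~\ref{major}.

\smallskip
\noindent\emph{$(4)\Rightarrow(1)$ for $p>1$.} The function $h=(w/v)^{1/(p-1)}$ has $\norm h_{L^1_w}=c^{p'}<\infty$, so $Nh<\infty$ outside a null set. Define $u$ by \eqref{u} outside that set, and let $u=1$ on it. Then $0<u\le1$, so $u$ is a weight. By \eqref{dom} and Lemma~\ref{trunc},
\[
\int_\cX(H_R^*f)^p\,u\,d\mu\le Ap'\int_\cX|f|^p\,v\,d\mu .
\]

\smallskip
\noindent\emph{$(4)\Rightarrow(1)$ for $p=1$.} Take $u=K^{-3}$ and split $\cX$ according to the value of $K$. By \eqref{dom}, \eqref{weak} and \eqref{embed},
\[
\int_{\{H_R^*f>\lambda\}}u\,d\mu\le\sum_{k\ge1}\frac{1}{k^3}\,\mu\Big\{Nf>\frac\lambda k\Big\}
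\le\frac{A}{\lambda}\norm f_{L^1_w}\sum_{k\ge1}\frac1{k^2}\le\frac{2Ac}\lambda\norm f_{L^1_v}.
\]

\smallskip
\noindent\emph{$(4)\Rightarrow(2)$.} By \eqref{embed} it suffices to treat $f\in L^1_w$. From \eqref{harnack} we get, at every $x$,
\[
S_{\eta t_0}|f|(x)\le C(t_0,x,x_0)\norm f_{L^1_w}<\infty .
\]
This is the finiteness in (2), at time $\eta t_0$. Next, use (F3) to choose $g_j\in C_c(\cX)$ with $g_j\to f$ in $L^1_w$. At almost every point $Nf$ is finite, and there $S_tf$ is finite for all $t<R$ by \eqref{dom}. At such points, Assumption~\ref{A}(i) and \eqref{dom} give, for every $j$,
\[
\limsup_{t\to0}|S_tf-f|\le K\cdot N(f-g_j)+|f-g_j| .
\]
Both $N(f-g_j)$ and $w|f-g_j|$ tend to zero in $\mu$-measure, the former by \eqref{weak}. Since $w>0$, the right-hand side tends to zero almost everywhere along a subsequence. This proves \eqref{conv}.

\smallskip
\noindent\emph{$(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$.} The second is trivial. If (1) holds for some $R$ and $f\in L^p_v$, then $H_R^*|f|<\infty$ almost everywhere, so $S_{R/2}f$ is finite at some point.

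\smallskip
\noindent\emph{$(3)\Rightarrow(4)$.} We may suppose that the time $R$ in (3) is less than $T$. Indeed, for $0<s<R$ we have $S_R|f|=S_{R-s}(S_s|f|)$, so $S_s|f|$ is finite somewhere if $S_R|f|$ is. Fix $x_0\in\cX$ and put $w=\varphi_{\eta R}(x_0,\cdot)$. Given $g\in L^p(\cX)$, the function $f=gv^{-1/p}$ lies in $L^p_v$, so $S_R|f|(x)<\infty$ for some $x$. By \eqref{harnack},
\[
\int_\cX|g|\,v^{-1/p}w\,d\mu\le C(R,x_0,x)\,S_R|f|(x)<\infty .
\]
Now (F4) gives $v^{-1/p}w\in L^{p'}(\cX)$, that is, $v\in D_p$.
\end{proof}

\begin{remark}
It is noted in \cite{BBD} that parts (i) and (iii) of Assumption~\ref{A} need only hold almost everywhere. The proof above covers this case as well, since for a given $f$ they are applied to only countably many functions.
\end{remark}

\section{Examples}\label{ex}

When an operator is already of weak type $(1,1)$ for $\mu$, Lemma~\ref{trunc} can be applied to it directly with $w=1$, and the factor $K$ disappears. In this section $1<p<\infty$ and $\sigma=v^{-1/(p-1)}$.

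\begin{example}[the local Hardy--Littlewood operator]
Suppose that $\sigma$ is integrable on balls. On $B(x_0,n)$ we have $\cM_r\sigma=\cM_r(\sigma\chi_{B(x_0,n+r)})$, so $\cM_r\sigma<\infty$ almost everywhere by (F1). Lemma~\ref{trunc} with $N=\cM_r$ gives
\[
\int_\cX\frac{(\cM_rf)^p}{(1+\cM_r\sigma)^p}\,d\mu\le C_\mu^3\,p'\int_\cX|f|^p\,v\,d\mu .
\]
This is an explicit form of the strong type assertion in \cite[Proposition 2.1]{BBD}, the step for which vector-valued inequalities and factorization are used there.
\end{example}

\begin{example}[the classical heat semigroup]
Let $\varphi_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}$ on $\Rn$. This kernel satisfies Assumption~\ref{A}; see \cite{HTV} or \cite[Example 4.1]{BBD}. The operator $f\mapsto H_R^*|f|$ is dominated by the Hardy--Littlewood maximal operator \cite[Chapter III, \S2]{St}, so it satisfies \eqref{mono} and \eqref{weak} with $w=1$ and a dimensional constant $A=C_n$.

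Since $\varphi_{t_0}^{p'}$ is a constant multiple of $\varphi_{t_0/p'}$, the condition $v\in D_p$ reads $S_{t_0/p'}\sigma(x_0)<\infty$. Lemma~\ref{major}, with $t_0/p'$ in place of $t_0$, then shows that $H_R^*\sigma<\infty$ almost everywhere for $R<t_0/(\gamma p')$. For these $R$, Lemma~\ref{trunc} yields
\[
\int_{\Rn}\frac{(H_R^*f)^p}{(1+H_R^*\sigma)^p}\,dx\le C_n\,p'\int_{\Rn}|f|^p\,v\,dx .
\]
Thus one may take $u=(1+H_R^*\sigma)^{-p}$ in the theorem of Hartzstein, Torrea and Viviani.
\end{example}

\end{document}
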